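\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\medim}{medim}
\DeclareMathOperator{\mevol}{mevol}
\DeclareMathOperator{\lognorm}{lognorm}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

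\title[Homology growth via defect matrices]
      {Dynamical upper bounds for homology growth\\ via defect matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Li, L\"oh, Moraschini, Sauer,
  and Uschold that measured embedding dimension and measured embedding
  volume bound Betti number growth and torsion homology growth. One
  explicit block matrix takes the place of their deformation and
  strictification theory.
\end{abstract}

\maketitle

\section{Introduction}

Li, L\"oh, Moraschini, Sauer, and Uschold~\cite{CEP} bound the homology
growth of a residually finite group by two invariants of its action on
a profinite completion. We reprove their theorem, in full generality,
from two observations:
\begin{enumerate}[label=(\arabic*)]
\item Every attempt at a chain homotopy retraction, however inaccurate,
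  embeds homology into the cokernel of a matrix that can be written
  down from the errors.
\item The standard bounds for the rank and for the cokernel torsion of
  a matrix barely change when a small proportion of its rows is altered
  by a bounded amount.
\end{enumerate}
We first recall the setting and the statement.

\subsection{Setup and measured embeddings}

The following notation is in force throughout.

\begin{setup}\label{setup:main}
  Let $n\ge0$ and let $\Gamma$ be a residually finite group of
  type~$\FP_{n+1}$. Let $\Gamma_*=(\Gamma_i)_{i\in I}$ be a directed
  system of finite index normal subgroups with trivial intersection.
  We write $\alpha$ for the left translation action of~$\Gamma$ on
  $X\coloneqq\varprojlim_{i}\Gamma/\Gamma_i$ and $\mu$ for the Haar
  probability measure on~$X$.

  The coefficient ring~$Z$ is either~$\Z$, with the absolute value, or a
  finite field, with $|z|=1$ for all~$z\ne0$. Let $L$ be the ring of
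  measurable functions~$X\to Z$ with finitely many values, modulo null
  sets, and put ${}^\gamma\lambda(x)\coloneqq\lambda(\gamma^{-1}x)$.
  The crossed product~$R\coloneqq L*\Gamma$ consists of the finite sums
  $a=\sum_{\gamma}a_\gamma\gamma$ with~$a_\gamma\in L$, multiplied by
  the rule
  $(\lambda\gamma)(\lambda'\gamma')
   =(\lambda\cdot{}^\gamma\lambda')\,\gamma\gamma'$.
  It contains~$Z\Gamma$, and it acts on~$L$ by
  $(\lambda\gamma)\cdot\lambda'=\lambda\cdot{}^\gamma\lambda'$.

  We fix a free $Z\Gamma$-resolution~$C_*\to Z$ that has finite rank in
  degrees~$\le n+1$. (Over~$\Z$, see~\cite[Section~VIII.4]{Brown}; for a
  finite field, tensor an integral resolution with~$Z$.)
\end{setup}

The next definition is from~\cite[Section~1.1]{CEP}. Marked projective
modules, their dimension, and the quantity~$\lognorm$ are recalled in
Section~\ref{sec:basics}.

\begin{defn}[measured embeddings]\label{def:emb}
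  An \emph{$\alpha$-embedding}~$f_*\colon C_*\to D_*$ consists of a
  chain complex~$D_*$ of marked projective $R$-modules with a
  surjective augmentation~$D_0\to L$ and a $Z\Gamma$-chain map~$f_*$,
  defined in degrees~$\le n+1$, that lifts the inclusion~$Z\to L$ of
  the constant functions. The \emph{measured embedding dimension} and,
  for~$Z=\Z$, the \emph{measured embedding volume} are
  \[
    \medim_n^Z(\alpha)\coloneqq\inf\dim D_n
    \quad\text{and}\quad
    \mevol_n(\alpha)\coloneqq\inf\lognorm(\partial^D_{n+1}),
  \]
  where the infima run over all $\alpha$-embeddings.
\end{defn}

Any two free resolutions of~$Z$ map to each other over~$\id_Z$, so the
choice of~$C_*$ does not affect these numbers.

\subsection{The upper bounds}

The gradients to be estimated are
\begin{align*}
  \widehat b_n(\Gamma,\Gamma_*;Z)
  &\coloneqq\limsup_{i\in I}
    \frac{\rk_Z H_n(\Gamma_i;Z)}{[\Gamma:\Gamma_i]},
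  \\
  \widehat t_n(\Gamma,\Gamma_*)
  &\coloneqq\limsup_{i\in I}
    \frac{\log\#\tors H_n(\Gamma_i;\Z)}{[\Gamma:\Gamma_i]}.
\end{align*}

\begin{thm}[{dynamical upper bounds~\cite[Theorem~1.2]{CEP}}]
  \label{thm:main}
  In the situation of Setup~\ref{setup:main}, we have
  \[
    \widehat b_n(\Gamma,\Gamma_*;Z)\le\medim_n^Z(\alpha)
    \quad\text{and}\quad
    \widehat t_n(\Gamma,\Gamma_*)\le\mevol_n(\alpha).
  \]
\end{thm}

An $\alpha$-embedding gives a homotopy retraction over~$R$, and the
matrices involved can be approximated by matrices that only depend on
the finite quotient~$\Gamma/\Gamma_i$. The difficulty is that the
approximations satisfy the chain identities only up to small errors,
whereas torsion is sensitive to every single entry. For example, if $T$
is the cyclic shift on~$\Z^m$, then the cokernel of~$1-2T$ has
order~$2^m-1$; it becomes trivial when one non-zero entry of~$T$ is
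replaced by zero.

We do not repair the errors. Instead, we assemble them, together with
the approximation of~$\partial^D_{n+1}$, into a \emph{defect matrix}.
Three matrix identities show that its cokernel
contains~$H_n(\Gamma_i;Z)$ (Section~\ref{sec:defect}). Up to few rows of
bounded norm, the defect matrix is the approximation
of~$\partial^D_{n+1}$ bordered by zeros, so Gabber's estimate applies
(Section~\ref{sec:finite}). The two steps are combined in
Section~\ref{sec:proof}.

\subsection{Relation to earlier work}

The invariants, the theorem, and the plan of combining a homotopy
retraction with cylinder sets and Gabber's estimate are due to Li,
L\"oh, Moraschini, Sauer, and Uschold~\cite{CEP}, who were inspired by
the rebuilding method of Ab\'ert, Bergeron, Fr\k{a}czyk, and
Gaboriau~\cite{ABFG}. Their proof is the only earlier one that we know.
It deforms the embedding into one defined by cylinder sets, restores
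the chain identities by inductions over the degree, and controls these
modifications in a Gromov--Hausdorff distance for chain
complexes~\cite[Sections~3--5]{CEP}. The retraction is chosen at the
end. That approach produces entire approximating embeddings, which are
used for further results in~\cite{CEP} that we do not treat here.

What is new here is to choose the retraction \emph{before}
approximating, and the formula for the defect matrix. No almost chain
complexes, strictification, or distance between complexes are then
needed, nor the explicit formulas for operator norms and marked ranks.
Compensating for errors by a few extra generators is an older idea: it
underlies the strictification in~\cite[Section~4]{CEP} and, in degree
one, the comparison of rank gradient and cost by Ab\'ert and
Nikolov~\cite{AN}. Modelling a measured action by finite matrices, up
to errors in few rows, is in the spirit of the sofic approximations of
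Elek and Lippner~\cite{EL}.

No result of~\cite{CEP} is used below. Besides linear algebra and the
finite type resolution of Setup~\ref{setup:main}, we rely only on the
comparison theorem for resolutions and the regularity of Haar measure.

\section{Basic notions}\label{sec:basics}

We recall the remaining definitions from~\cite[Sections~2 and~6]{CEP},
in matrix language. Elements of free modules are row vectors and
matrices act from the right. Thus $AB$ means ``first~$A$, then~$B$'',
and $\im A$ is spanned by the rows of~$A$. For a matrix~$A$ over~$Z$,
we write $\rk A\coloneqq\rk_Z\im A$.

\begin{defn}[marked projective modules]
  A \emph{marking} is a matrix~$p=\diag(\chi_{U_j})_{j\in J}$ over~$R$,
  where $J$ is finite and the sets~$U_j\subset X$ are measurable. It
  defines the \emph{marked projective module}
  \[
    M=R^Jp=\bigoplus_{j\in J}R\chi_{U_j},
    \quad\text{with}\quad
    \dim M\coloneqq\sum_{j\in J}\mu(U_j).
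  \]
  Replacing each~$U_j$ by a measurable subset gives a \emph{marked
  summand} of~$M$. Partitioning each~$U_j$ into $m$ measurable subsets
  gives a \emph{marked decomposition} $M=M_1\oplus\dots\oplus M_m$.
  We equip~$M$ with the norm
  \[
    \|(a_j)_{j\in J}\|_1
    \coloneqq\sum_{j\in J}\sum_{\gamma\in\Gamma}
      \int_X|a_{j,\gamma}|\,d\mu.
  \]
\end{defn}

An $R$-homomorphism~$\varphi\colon R^Jp\to R^{J'}p'$ is right
multiplication by a unique matrix~$A$ over~$R$ with~$A=pAp'$, which we
call \emph{the matrix of~$\varphi$}. Composition corresponds to the
matrix product. The operator norm~$\|\varphi\|$ with respect
to~$\|\cdot\|_1$ is finite, because $A$ involves only finitely many
coefficient functions and these are bounded.

\begin{defn}[marked rank, $\lognorm$]
  Let $\varphi\colon M\to M'$ be a homomorphism of marked projective
  modules. Its \emph{marked rank}~$\mrk\varphi$ is the infimum of the
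  dimensions of the marked summands of~$M'$ that
  contain~$\varphi(M)$. We set
  \[
    \lognorm(\varphi)\coloneqq
    \inf\sum_{s=1}^m
    \min\bigl\{\dim M_s,\ \mrk(\varphi|_{M_s})\bigr\}
    \cdot\log_+\|\varphi|_{M_s}\|,
  \]
  where the infimum runs over all marked decompositions
  $M=M_1\oplus\dots\oplus M_m$ and
  $\log_+t\coloneqq\log\max\{1,t\}$.
\end{defn}

\begin{rem}[bordering by zeros]\label{rem:border}
  Adding summands~$R\chi_\emptyset=0$ to the presentations of $M$
  and~$M'$ adds zero rows and zero columns to the matrix of~$\varphi$.
  This changes neither $\mrk\varphi$ nor~$\lognorm(\varphi)$.
\end{rem}

\section{The defect matrix}\label{sec:defect}

This section is pure linear algebra. We define the defect matrix and
show that its cokernel contains the homology that we want to bound.

\begin{defn}[retraction datum, defect matrix]\label{def:datum}
  A \emph{retraction datum} over a ring is a family of nine matrices
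  \[
  \begin{tikzcd}[column sep=huge,row sep=large]
    P_{n+1}\ar[r,"\delta"]\ar[d,shift left,"g'"]
    & P_n\ar[d,shift left,"g"]
    \\
    V_{n+1}\ar[u,shift left,"f'"]\ar[r,shift left,"d"]
    & V_n\ar[u,shift left,"f"]\ar[r,shift left,"\partial"]
         \ar[l,shift left,"h"]
    & V_{n-1}\ar[l,shift left,"k"]
  \end{tikzcd}
  \]
  between free modules of finite rank, subject only to~$d\partial=0$.
  Its \emph{defects} are
  \[
    E_0\coloneqq1-fg-hd-\partial k,
    \qquad
    E_1\coloneqq df-f'\delta,
    \qquad
    E_2\coloneqq\delta g-g'd.
  \]
  We define $F\colon V_n\to P_n\oplus V_n$ and the \emph{defect matrix}
  $\Delta\colon P_{n+1}\oplus V_{n+1}\to P_n\oplus V_n$ by
  \[
    F\coloneqq\begin{pmatrix}f&E_0\end{pmatrix},
    \qquad
    \Delta\coloneqq
    \begin{pmatrix}\delta&-E_2\\ E_1&dE_0+f'E_2\end{pmatrix}.
  \]
\end{defn}

\begin{prop}[homology embeds]\label{prop:defect}
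  For every retraction datum over~$Z$, the matrix~$F$ induces an
  injection of $H\coloneqq\ker\partial/\im d$ into~$\coker\Delta$. In
  particular,
  \[
    \rk_Z H\le\rk F
    \quad\text{and, if $Z=\Z$,}\quad
    \#\tors H\le\#\tors\coker\Delta.
  \]
\end{prop}

\begin{proof}
  Let $G\coloneqq\binom{g}{1}\colon P_n\oplus V_n\to V_n$.
  Substituting the defects and using~$d\partial=0$, we find
  \[
    dF=\begin{pmatrix}f'&1\end{pmatrix}\Delta,
    \qquad
    \Delta G=\begin{pmatrix}g'\\1-dh-f'g'\end{pmatrix}d,
    \qquad
    FG=1-hd-\partial k.
  \]
  By the first identity, $F$ induces a map~$H\to\coker\Delta$. By the
  second, $G$ induces a map~$\coker\Delta\to\coker d$. By the third,
  $zFG=z-zhd$ for all~$z\in\ker\partial$, so the composition of the two
  maps is the inclusion~$H\subset\coker d$. Hence the first map is
  injective. This gives the torsion bound. It also exhibits~$H$ as a
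  subquotient of~$\im F$, which gives the rank bound.
\end{proof}

Cokernel torsion will be bounded by a standard estimate, attributed to
Gabber \cite[Lemma~1]{Soule}\cite[Section~3]{Sauer}. We include the
proof.

\begin{lem}[Gabber's estimate]\label{lem:gabber}
  Let $W\subset\Z^m$ be a subgroup and let $v_1,\dots,v_r$ be a maximal
  linearly independent subfamily of a generating family of~$W$. Then
  \[
    \#\tors(\Z^m/W)\le\|v_1\|_1\cdots\|v_r\|_1.
  \]
\end{lem}

\begin{proof}
  Let $\overline W\coloneqq\Z^m\cap\Q W$, so that
  $\tors(\Z^m/W)=\overline W/W$. The matrix with rows $v_1,\dots,v_r$
  factors as~$TB$, where the rows of~$B$ form a basis of~$\overline W$
  and $T$ is an integral $r\times r$-matrix. Then
  \[
    \#(\overline W/W)
    \le[\overline W:\Z v_1+\dots+\Z v_r]=|\det T|.
  \]
  Some $r\times r$-minor of~$TB$ is non-zero. It is an integer multiple
  of~$\det T$, and by the Leibniz formula its absolute value is at
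  most~$\|v_1\|_1\cdots\|v_r\|_1$.
\end{proof}

\section{Passing to finite quotients}\label{sec:finite}

We approximate matrices over~$R$ by matrices over~$Z$. The goal is to
show that, for \emph{every} approximation, marked rank and $\lognorm$
bound the asymptotic rank and cokernel torsion
(Proposition~\ref{prop:limsup}).

\subsection{Approximations}

For~$i\in I$, let $Q_i\coloneqq\Gamma/\Gamma_i$, let
$N_i\coloneqq\#Q_i$, and let $\pi_i\colon X\to Q_i$ be the projection.
Each fibre of~$\pi_i$ has measure~$1/N_i$. We write~$o(N_i)$ for a
quantity whose quotient by~$N_i$ tends to zero along~$I$.

The functions that factor through~$\pi_i$ form a $\Gamma$-invariant
subring~$L_i\subset L$, and we regard them as functions on~$Q_i$. The
ring~$R_i\coloneqq L_i*\Gamma$ satisfies $Z\Gamma\subset R_i\subset R$.
It acts on the free $Z$-module with basis~$Q_i$ from the right by
\begin{equation}\label{eq:action}
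  q\cdot(\lambda\gamma)\coloneqq\lambda(q)\cdot(\gamma^{-1}q).
\end{equation}
Let $\rho_i\colon R_i\to M_{Q_i\times Q_i}(Z)$ be the corresponding ring
homomorphism. We apply it to matrices entry by entry.

The map $\gamma\Gamma_i\mapsto\Gamma_i\gamma^{-1}$ identifies the right
$Z\Gamma$-module~$Z[Q_i]$ with~$Z\otimes_{Z\Gamma_i}Z\Gamma$. Therefore,
applying~$\rho_i$ to the boundary matrices of~$C_*$ gives the boundary
matrices of~$Z\otimes_{Z\Gamma_i}C_*$, a complex whose homology
is~$H_*(\Gamma_i;Z)$.

For a matrix~$A$ over~$R$ and~$x\in X$, we denote by~$A(x)$ the family
of all coefficient values~$A_{jl,\gamma}(x)\in Z$.

\begin{defn}[approximation]
  Let $A$ be a matrix over~$R$. For each~$i\in I$, let $A_i$ be a matrix
  of the same size over~$R_i$. We write~$A_i\to A$ if the following
  hold:
  \begin{itemize}
  \item All the~$A_i$ are supported in one finite subset of~$\Gamma$,
    and their coefficient functions are uniformly bounded.
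  \item We have $\mu\{x\in X\mid A_i(x)\ne A(x)\}\to0$.
  \end{itemize}
\end{defn}

\begin{lem}\label{lem:approx}
  \leavevmode
  \begin{enumerate}
  \item\label{it:exist}
    Every matrix over~$R$ has an approximation. A marking~$p$ has an
    approximation by markings~$p_i$ with
    $\rk\rho_i(p_i)=N_i\cdot\dim(R^Jp)+o(N_i)$.
  \item\label{it:ring}
    Approximations are compatible with sums, differences, products, and
    the formation of block matrices.
  \end{enumerate}
\end{lem}

\begin{proof}
  (i) For a measurable set~$U\subset X$, let $U^{(i)}$ be a union of
  fibres of~$\pi_i$ for which $\mu(U\mathbin\triangle U^{(i)})$ is
  minimal. This measure tends to zero. Indeed, by regularity, $U$ lies
  between a compact set and an open set whose measures are arbitrarily
  close. Between these two there is a compact open set, and such a set
  is a union of fibres of~$\pi_i$ for all large~$i$.

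  Now write each entry of the given matrix as a finite sum of
  terms~$z\chi_U\gamma$ with~$z\in Z$, and replace each~$U$
  by~$U^{(i)}$. For $p=\diag(\chi_{U_j})$, the resulting
  matrix~$\rho_i(p_i)$ is diagonal with exactly
  $N_i\cdot\sum_j\mu(U_j^{(i)})$ non-zero entries.

  (ii) Only products require an argument. Let $A_i\to A$ and
  $B_i\to B$, and let $S\subset\Gamma$ be a finite set supporting~$A$
  and all the~$A_i$. The products~$A_iB_i$ again have a common finite
  support and uniformly bounded coefficients. The value~$(AB)(x)$ is
  determined by~$A(x)$ and the~$B(\gamma^{-1}x)$ with~$\gamma\in S$,
  and likewise for~$A_iB_i$. As $\mu$ is invariant,
  \[
    \mu\{A_iB_i\ne AB\}
    \le\mu\{A_i\ne A\}+\#S\cdot\mu\{B_i\ne B\}\to0.
    \qedhere
  \]
\end{proof}

\subsection{Rank and torsion estimates}

The operator norm controls almost all rows of an approximation.

\begin{lem}[row norms]\label{lem:rows}
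  Let $A$ be the matrix of a homomorphism~$\varphi$ of marked
  projective modules and let $A_i\to A$. Then the $\ell^1$-norms of the
  rows of~$\rho_i(A_i)$ are bounded independently of~$i$, and all
  but~$o(N_i)$ of them are at most~$\|\varphi\|$. In particular, if
  $A=0$, then $\rho_i(A_i)$ has $o(N_i)$ non-zero rows.
\end{lem}

\begin{proof}
  Let $\bigoplus_{j\in J}R\chi_{U_j}$ be the domain of~$\varphi$, let
  $(e_j)_{j\in J}$ be the standard basis of~$R^J$, and put
  $w_j(A)\coloneqq\sum_{l,\gamma}|A_{jl,\gamma}|$. This function
  vanishes outside~$U_j$. For every measurable~$U\subset U_j$, we have
  \[
    \int_U w_j(A)\,d\mu
    =\|\varphi(\chi_Ue_j)\|_1
    \le\|\varphi\|\cdot\mu(U).
  \]
  Hence $w_j(A)\le\|\varphi\|$ almost everywhere.

  By~\eqref{eq:action}, the row of~$\rho_i(A_i)$ with
  index~$(j,q)\in J\times Q_i$ has norm at most~$w_j(A_i)(q)$, which is
  uniformly bounded. If this norm exceeds~$\|\varphi\|$, then
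  $A_i(x)\ne A(x)$ for almost all~$x\in\pi_i^{-1}(q)$. So there are at
  most $\#J\cdot N_i\cdot\mu\{A_i\ne A\}=o(N_i)$ such rows.
\end{proof}

\begin{prop}[upper semicontinuity]\label{prop:limsup}
  Let $A$ be the matrix of a homomorphism $\varphi\colon M\to M'$ of
  marked projective modules and let $A_i\to A$. Then:
  \begin{enumerate}
  \item\label{it:rank}
    $\displaystyle
     \limsup_{i\in I}\frac{\rk\rho_i(A_i)}{N_i}
     \le\min\{\dim M,\ \mrk\varphi\}$;
  \item\label{it:tors}
    $\displaystyle
     \limsup_{i\in I}\frac{\log\#\tors\coker\rho_i(A_i)}{N_i}
     \le\lognorm(\varphi)$, if~$Z=\Z$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (i) Let $p$ be the marking of~$M$ and let $p_i\to p$ be as in
  Lemma~\ref{lem:approx}\,\ref{it:exist}. Since $A=pA$, we have
  $A_i-p_iA_i\to0$. Lemma~\ref{lem:rows} thus gives
  \[
    \rk\rho_i(A_i)
    \le\rk\rho_i(p_iA_i)+o(N_i)
    \le\rk\rho_i(p_i)+o(N_i)
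    =N_i\cdot\dim M+o(N_i).
  \]
  If $p'$ is the marking of a marked summand of~$M'$
  containing~$\varphi(M)$, then $A=Ap'$. The same argument, applied to
  $A_i-A_ip'_i\to0$, bounds the upper limit by the dimension of that
  summand. Taking the infimum gives the bound~$\mrk\varphi$.

  (ii) Let $M=M_1\oplus\dots\oplus M_m$ be a marked decomposition with
  markings $p_1,\dots,p_m$. The
  restriction~$\varphi_s\coloneqq\varphi|_{M_s}$ has matrix~$p_sA$. We
  choose approximations~$p_{s,i}\to p_s$ and set
  \[
    B_{s,i}\coloneqq p_{s,i}A_i\quad(1\le s\le m),
    \qquad
    B_{0,i}\coloneqq A_i-\sum_{s=1}^mB_{s,i}.
  \]
  Then $B_{s,i}\to p_sA$ for~$s\ge1$, and $B_{0,i}\to0$. These $m+1$
  matrices are left multiples of~$A_i$ and add up to~$A_i$. Hence the
  rows of $\rho_i(B_{0,i}),\dots,\rho_i(B_{m,i})$ together
  generate~$\im\rho_i(A_i)$. We choose a maximal linearly independent
  family among these rows.

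  This family contains at most $\rk\rho_i(B_{s,i})$ rows from the
  $s$-th matrix. By Lemma~\ref{lem:rows}, with $o(N_i)$ exceptions, each
  chosen row comes from some~$s\ge1$ and has norm at
  most~$\|\varphi_s\|$; the exceptions have norm at most a
  constant~$K\ge1$ that does not depend on~$i$.
  Lemma~\ref{lem:gabber} yields
  \[
    \log\#\tors\coker\rho_i(A_i)
    \le\sum_{s=1}^m\rk\rho_i(B_{s,i})\cdot\log_+\|\varphi_s\|
       +o(N_i)\cdot\log K.
  \]
  We divide by~$N_i$ and apply part~(i) to each~$B_{s,i}\to p_sA$. The
  upper limit is then at most
  $\sum_{s=1}^m\min\{\dim M_s,\mrk\varphi_s\}\cdot\log_+\|\varphi_s\|$.
  Taking the infimum over all marked decompositions proves the claim.
\end{proof}

\section{Proof of the upper bounds}\label{sec:proof}

By Definition~\ref{def:emb}, Theorem~\ref{thm:main} follows from the
next statement by taking infima.

\begin{thm}\label{thm:single}
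  In the situation of Setup~\ref{setup:main}, let
  $f_*\colon C_*\to D_*$ be an $\alpha$-embedding. Then
  \[
    \widehat b_n(\Gamma,\Gamma_*;Z)\le\dim D_n
    \quad\text{and, if $Z=\Z$,}\quad
    \widehat t_n(\Gamma,\Gamma_*)\le\lognorm(\partial^D_{n+1}).
  \]
\end{thm}

We use the comparison theorem in the following
form~\cite[Lemma~I.7.4]{Brown}: from a complex of projective modules
augmented over~$L$ to a resolution of~$L$, there is a chain map
lifting~$\id_L$, and any two such maps are chain homotopic. The
homotopy is constructed degree by degree, so the homotopy formula in
degree~$n$ is available for maps that are given only in
degrees~$\le n+1$.

\begin{proof}
  \emph{A retraction datum without defects.}
  Let $\widehat C_*\coloneqq R\otimes_{Z\Gamma}C_*$. As a complex of
  $Z$-modules, this is~$L\otimes_ZC_*$. The augmented
  complex~$C_*\to Z$ is exact, bounded below, and $Z$-free, hence
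  contractible over~$Z$. Thus $\widehat C_*$ is a free $R$-resolution
  of~$L$.

  The map~$f_*$ extends to an $R$-chain map
  $\widehat f_*\colon\widehat C_*\to D_*$ in degrees~$\le n+1$ that
  lifts~$\id_L$. The comparison theorem provides an $R$-chain map
  $g_*\colon D_*\to\widehat C_*$ lifting~$\id_L$ and a homotopy~$h_*$
  between the identity and~$g_*\circ\widehat f_*$. We name the matrices
  of these maps as follows:
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccccccccc}
      \text{map}
      &\partial^C_{n+1}&\partial^C_n&\partial^D_{n+1}
      &\widehat f_n&\widehat f_{n+1}&g_n&g_{n+1}&h_n&h_{n-1}
      \\\hline
      \text{matrix}
      &d&\partial&\delta&f&f'&g&g'&h&k
    \end{array}
  \]
  If~$n=0$, we put~$C_{-1}=0$, so that $\partial$ and~$k$ are empty.
  These nine matrices form a retraction datum over~$R$. The homotopy
  formula says that~$E_0=0$, and the chain map conditions say that
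  $E_1=0$ and~$E_2=0$. Hence
  \[
    F=\begin{pmatrix}f&0\end{pmatrix}
    \quad\text{and}\quad
    \Delta=\begin{pmatrix}\delta&0\\0&0\end{pmatrix}.
  \]
  By Remark~\ref{rem:border}, we may regard $F$ and~$\Delta$ as the
  matrices of $\widehat f_n$ and~$\partial^D_{n+1}$.

  \emph{Approximating the datum.}
  The matrices $d$ and~$\partial$ have entries in~$Z\Gamma\subset R_i$,
  and we keep them as they are. For the other seven matrices, we choose
  arbitrary approximations
  (Lemma~\ref{lem:approx}\,\ref{it:exist}). For each~$i$, this gives a
  retraction datum over~$R_i$. Let $F_i$ and~$\Delta_i$ be the
  associated matrices from Definition~\ref{def:datum}. Their blocks are
  fixed polynomials in the nine matrices, so
  Lemma~\ref{lem:approx}\,\ref{it:ring} shows that
  \[
    F_i\to F\quad\text{and}\quad\Delta_i\to\Delta.
  \]

  \emph{The estimates.}
  Applying the ring homomorphism~$\rho_i$ gives a retraction datum
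  over~$Z$. Its associated matrices are $\rho_i(F_i)$
  and~$\rho_i(\Delta_i)$, and its homology is
  $\ker\rho_i(\partial)/\im\rho_i(d)\cong H_n(\Gamma_i;Z)$.
  Propositions~\ref{prop:defect} and~\ref{prop:limsup} now give
  \[
    \widehat b_n(\Gamma,\Gamma_*;Z)
    \le\limsup_{i\in I}\frac{\rk\rho_i(F_i)}{N_i}
    \le\mrk\widehat f_n
    \le\dim D_n
  \]
  and, for~$Z=\Z$,
  \[
    \widehat t_n(\Gamma,\Gamma_*)
    \le\limsup_{i\in I}
       \frac{\log\#\tors\coker\rho_i(\Delta_i)}{N_i}
    \le\lognorm(\partial^D_{n+1}).
    \qedhere
  \]
\end{proof}

\begin{rem}[non-normal subgroups]
  The proof never uses the group structure of~$Q_i$ or~$X$. It only
  needs the coset spaces~$Q_i$ and the inverse limit~$\mu$ of their
  uniform measures. Theorem~\ref{thm:main} therefore also holds for
  directed systems of finite index subgroups that are not normal. This
  includes Farber chains, that is, chains for which the action on~$X$
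  is essentially free.
\end{rem}

\end{document}
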